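# Non-uniqueness of $H^2$ solutions for three-dimensional third grade fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The third grade fluid equations have global $H^2$ solutions for $H^2$ data and $L^2$ forces. These solutions are unique in two dimensions, and uniqueness in three dimensions has been open since 2004. We show that it fails. There is an arbitrarily small force, smooth except at one point of space-time, which produces a continuum of global $H^2$ solutions starting from rest. In the absence of boundaries we find the exact threshold: uniqueness holds in $C_tH^s$ for $s\ge5/2$ and fails for every $s<5/2$, even among solutions that are $C^1$ in space. On the torus, non-uniqueness persists in law under every Lipschitz multiplicative noise that vanishes at rest.

## 1. Introduction

The velocity of an incompressible third grade fluid satisfies $\operatorname{div}u=0$ and

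$$
\partial_t(u-\alpha_1\Delta u)-\nu\Delta u+u\cdot\nabla u+\nabla p
=\operatorname{div}\big[\alpha_1(u\cdot\nabla A+(\nabla u)^TA+A\nabla u)+\alpha_2A^2+\beta|A|^2A\big]+f. \tag{1}
$$

Here $(\nabla u)_{ij}=\partial_ju_i$ and $A=Au=\nabla u+(\nabla u)^T$. Throughout, $\nu\ge0$, $\alpha_1>0$, $\alpha_2\in\mathbb R$ and $\beta\ge0$. Thermodynamics also requires [14]

$$|\alpha_1+\alpha_2|\le\sqrt{24\nu\beta}. \tag{2}$$

We use (2) only when quoting existence theorems.

The domain $\mathcal O$ is $\mathbb R^3$, the torus $\mathbb T^3=[-\pi,\pi)^3$, or a smooth bounded simply connected domain containing $0$. In the last case we impose the Navier conditions $u\cdot\mathrm n=0$ and $(A\mathrm n)_{\rm tan}=0$. Let $V$ be the space of divergence-free $H^1$ fields tangent to the boundary. Let $W$ consist of the fields in $V\cap H^2$ that satisfy the boundary conditions. An *$H^2$ solution* is a weak solution that is locally bounded in time with values in $W$. Every such solution satisfies the energy equality.

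### Known results

Local well-posedness in $H^3$, and global well-posedness for small data, go back to Amrouche and Cioranescu [3]. For $\beta>0$, Busuioc and Iftimie constructed global $H^2$ solutions for arbitrary $H^2$ data and forces with values in $L^2$, in dimensions two and three [5, 6]. They proved uniqueness in dimension two. Paicu [18] constructed $H^1$ solutions and proved weak–strong uniqueness in the plane.

For the equation with multiplicative noise, Cipriano, Didier and Guerra [10] proved well-posedness in $H^2$ in dimension two. In dimension three there are global martingale solutions [2, 17] and unique local $H^3$ solutions [19].

Uniqueness of $H^2$ solutions in dimension three is stated as an open problem in [19, 20]. I know of no earlier non-uniqueness result for (1) with $\beta>0$. For the unforced Euler-$\alpha$ equations, Beekie and Novack [4] proved non-uniqueness in $C_tH^s$ for some $s>1$ by convex integration.

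### New results

In the following statements, $p$ ranges over all of $[2,3)$ and $s$ over all of $[2,5/2)$.

**Theorem A.** *Let $\beta>0$, assume (2), and let $\mathcal O$ be any of the above domains. There is a force $f$ with these properties.*

1. *It is compactly supported in $[0,\infty)\times\mathcal O$, is smooth except at $(t,x)=(0,0)$, and belongs to $C^\infty([0,\infty);L^p\cap H^{s-2})$. It can be taken arbitrarily small in any prescribed norm $C^k([0,\infty);L^p\cap H^{s-2})$.*
2. *Equation (1) has global $H^2$ solutions $u^\lambda$, $\lambda\in[-1,1]$, with $u^\lambda(0)=0$. No two of them agree on any interval $[0,\delta]$, $\delta>0$.*
3. *The solution $u^0$ belongs to $C^\infty([0,\infty);W^{2,p}\cap H^s\cap C^1_b)$.*

**Theorem B.** *Let $\beta\ge0$ and $\mathcal O=\mathbb R^3$ or $\mathbb T^3$. There are a force as in Theorem A(1), a time $T>0$, and a continuum of solutions with $u(0)=0$, all belonging to*
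$$C([0,T];W^{2,p}\cap H^s\cap C^1_b).$$

These exponents are sharp. For $\beta>0$, an energy argument gives uniqueness as soon as one solution lies in $L^1_tW^{2,3}$ (Corollary 2), and $H^{5/2}\subset W^{2,3}$. Theorem B also covers second grade fluids and the Euler-$\alpha$ equations. For these, $\beta=0$ and uniqueness holds in $C_tH^s$ for $s>5/2$.

Now add the noise $\sigma(t,u)\,d\mathcal B$ to the right side of (1), where $\mathcal B$ is a $d$-dimensional Wiener process. Assume that $\sigma:[0,T]\times V\to(L^2)^d$ is measurable and

$$\|\sigma(t,y)-\sigma(t,z)\|_2\le L\|y-z\|_V,\qquad \sigma(t,0)=0. \tag{3}$$

The first condition is the Lipschitz condition of [10].

**Theorem C.** *Let $\beta>0$ and $\mathcal O=\mathbb T^3$, and let $f$ be the deterministic force of Theorem A. For every $T>0$ and every $\sigma$ satisfying (3), there is a continuum of martingale solutions with $u(0)=0$ and $\mathbb E\sup_{t\le T}\|u\|_{H^2}^2<\infty$ whose laws are mutually singular. In particular, uniqueness in law and pathwise uniqueness both fail.*

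The force is essential to the construction. I do not settle uniqueness for $f=0$, global regularity for smooth data and forces, or the case of additive noise.

### The mechanism

During a short time interval, the force switches on and off two rapidly oscillating shear waves, one after the other, in a ball of radius $2^{-n}$. A small perturbation $w$ displaces the first wave. The force is not displaced, so it fails to remove the wave exactly. It leaves a residual oscillation, proportional to $w$ and shifted by a quarter period.

The second wave is in phase with this residual. Through the normal stresses, their product generates a flow that perturbs a ball twice as large. We arrange infinitely many such stages accumulating at $t=0$, each multiplying the perturbation by a fixed factor. Up to subexponential factors, the waves have size $2^{-n/2}$ in $H^2$. In two dimensions this gain disappears.

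The strategy of forcing an unstable background is due to Vishik [21]; see also [1, 8]. Non-uniqueness through a cascade from infinitely high frequencies appears in [9, 11]. That a small-scale force can destabilize large scales by breaking Galilean invariance is the idea behind the anisotropic kinetic alpha effect [15]. No result from these papers is used below.

## 2. Preliminaries

We write $\|\cdot\|_q$ for the $L^q$ norm. Put

$$
\begin{aligned}
(u,\varphi)_V&=\int u\cdot\varphi+\frac{\alpha_1}2\int Au:A\varphi,\\
Q(y,z;\varphi)&=\int(y\cdot\nabla z)\cdot\varphi+\frac12\int\big[\alpha_1(y\cdot\nabla Az+(\nabla y)^TAz+Az\,\nabla y)+\alpha_2\,Ay\,Az\big]:A\varphi,\\
\mathcal F(u;\varphi)&=Q(u,u;\varphi)+\frac\beta2\int|Au|^2Au:A\varphi .
\end{aligned}
$$

By Korn's inequality, $\|\cdot\|_V$ is equivalent to the $H^1$ norm. Under the Navier conditions the tangential stress vanishes on the boundary [6]. The weak form of (1) is therefore

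$$\frac d{dt}(u,\varphi)_V+\frac\nu2\int Au:A\varphi+\mathcal F(u;\varphi)=\int f\cdot\varphi\qquad(\varphi\in V). \tag{4}$$

We use two known facts.

**Stokes regularity** ([7, Theorem 3]; elementary without boundary). The operator defined by $(\mathcal Sg,\varphi)_V=\int g\cdot\varphi$ is bounded from $L^2$ to $W$. Since $\|v\|_2^2=(v,\mathcal Sv)_V$ for $v\in V$, it follows that

$$\|v\|_2\lesssim\sup\{|(v,\varphi)_V|:\varphi\in W,\ \|\varphi\|_{H^2}\le1\}. \tag{5}$$

**Existence** ([5, 6]). Let $\beta>0$ and assume (2). For $u_0\in W$ and $f\in L^\infty_{\rm loc}([0,\infty);L^2)$ there is a global $H^2$ solution. The a priori estimates bound its norm in $L^\infty(0,T;H^2)$ in terms of $T$, $\|u_0\|_{H^2}$ and $\|f\|_{L^\infty(0,T;L^2)}$. For $\mathbb T^3$ the proof is recalled in Section 7.

**Lemma 1.** *For $y,z,\varphi\in W$, the quantity $|Q(y,z;\varphi)|$ is bounded by a constant times each of*

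$$\|y\|_{H^2}\|z\|_{H^2}\|\varphi\|_{H^1},\qquad \|y\|_{H^2}\|z\|_{H^1}\|\varphi\|_{H^2},\qquad \|y\|_{H^1}(\|z\|_{H^1}+\|Az\|_3)\|\varphi\|_{H^2}. \tag{6}$$

*The first bound also holds for $\varphi\in V$. If $\beta>0$, $u,b\in W$ and $w=u-b$, then*

$$\mathcal F(u;w)-\mathcal F(b;w)\ge c\|Aw\|_4^4-C(1+\|b\|_{H^1})\|w\|_{H^1}^2-C\int|w||\nabla^2b||Aw| \tag{7}$$

*with $c>0$. If $\beta=0$, this holds with $C$ depending on a bound for $\|\nabla u\|_\infty+\|\nabla b\|_\infty$.*

*Proof.* The bounds (6) follow from the Hölder and Sobolev inequalities. For the last two, first use $\int(y\cdot\nabla Az):A\varphi=-\int Az:(y\cdot\nabla A\varphi)$.

For a symmetric matrix $S$ we have $((\nabla u)^TS+S\nabla u):S=\operatorname{tr}(Au\,S^2)$. The transport terms in $Q(u,w;w)$ vanish, so

$$Q(u,w;w)=\frac{\alpha_1+\alpha_2}2\int\operatorname{tr}\big(Au\,(Aw)^2\big). \tag{8}$$

Hence

$$|Q(u,w;w)+Q(w,b;w)|\lesssim\|\nabla b\|_2\|w\|_4^2+\int|w||\nabla^2b||Aw|+\int(|Au|+|Ab|)|Aw||\nabla w|.$$

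The cubic terms contribute at least $\frac\beta4\int(|Au|^2+|Ab|^2)|Aw|^2$, by the identity

$$2(|S|^2S-|S'|^2S'):(S-S')=(|S|^2+|S'|^2)|S-S'|^2+(|S|^2-|S'|^2)^2.$$

Young's inequality gives (7) for $\beta>0$. If the gradients are bounded, then $\|Aw\|_4^4$ and $\int(|Au|+|Ab|)|Aw||\nabla w|$ are both $O(\|w\|_{H^1}^2)$. This covers $\beta=0$. ∎

By (4) and the first bound in (6), an $H^2$ solution with $f\in L^\infty_tL^2$ is Lipschitz in time with values in $V$. Solutions and their differences are therefore admissible test functions.

**Corollary 2.** *Let $\beta>0$. An $H^2$ solution $b$ with $\nabla^2b\in L^1(0,T;L^3)$ is the only $H^2$ solution on $[0,T]$ with its data. For $\beta=0$ the same holds within the class of $H^2$ solutions with bounded gradient.*

*Proof.* The last integral in (7) is at most $C\|\nabla^2b\|_3\|w\|_{H^1}^2$. Apply Gronwall's lemma. ∎

## 3. The amplification operator

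Fix $\kappa=11/4$ for Theorems A and C, and $\kappa=10$ for Theorem B. Set $\Lambda=2^\kappa$ and

$$M=\operatorname{diag}(2\alpha_1+\alpha_2,\ \alpha_2,\ 0).$$

For a scalar function $\mu$ on $\mathbb R^3$, let $U=\mathcal K\mu$ be the decaying solution of

$$-\alpha_1\Delta U+\nabla P=\operatorname{div}(\mu M),\qquad\operatorname{div}U=0.$$

Differentiating the Oseen tensor gives $\mathcal K\mu=\Gamma*\mu$, where

$$\Gamma(x)=\frac{x}{8\pi\alpha_1|x|^3}\Big(\operatorname{tr}M-3\frac{x\cdot Mx}{|x|^2}\Big).$$

By the Hardy–Littlewood–Sobolev inequality, $\mathcal K$ is bounded from $L^{6/5}$ to $L^2$.

Since $\alpha_1\ne0$, the matrix $M$ is not a multiple of the identity. Thus the first component $\Gamma_1$ is a nonzero odd homogeneous function. Choose a unit vector $x_*$ with $\Gamma_1(x_*)>0$. Choose $0<\delta_0<1/8$ so that $\Gamma_1>0$ on the closed $2\delta_0$-neighbourhood of the segment $[x_*/2,x_*]$. Let $B$ be the ball of centre $x_*$ and radius $\delta_0$. The balls $2^{-n}B$ are pairwise disjoint, and

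$$0<c\le\Gamma_1(y-2^{-l}z)\le C\qquad(y,z\in B,\ l\ge1). \tag{9}$$

Let $DX(y)=2^{3/2}X(2y)$. This is an isometry of $L^2(\mathbb R^3)$.

**Lemma 3.** *There are $\chi\in C_c^\infty(B)$ and a divergence-free field $\Phi$, belonging to $H^k(\mathbb R^3)$ for $k<\kappa$, with the following properties. We have $e_1\cdot\Phi\ge c>0$ on $B$. The operators*

$$\mathcal GX=\mathcal K(\chi^2\,e_1\cdot X),\qquad\mathcal T=\Lambda^{-1}D(I+\mathcal G)$$

*satisfy $\mathcal T\Phi=\Phi$ and $C_0:=\sup_{j\ge0}\|\mathcal T^j\|_{L^2\to L^2}<\infty$.*

*Proof.* Take a nonzero real $\eta\in C_c^\infty(B)$ and define

$$\Phi=\sum_{l\ge1}\Lambda^{-l}D^l\mathcal K(\eta^2).$$

The field $\mathcal K(\eta^2)$ lies in every $H^k$, and $D$ has norm at most $2^k$ on $H^k$. So the series converges in $H^k$ for $0\le k<\kappa$. By homogeneity,

$$D^l\mathcal K\mu(y)=2^{-l/2}\int\Gamma(y-2^{-l}z)\mu(z)\,dz .$$

Together with (9), this shows that $\phi=e_1\cdot\Phi|_B$ is smooth and lies between two positive constants. Set $\chi=\eta/\sqrt\phi$. Then $\mathcal G\Phi=\mathcal K(\eta^2)$, and so $\mathcal T\Phi=\Phi$.

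For $l\ge1$ let $P_lg=e_1\cdot D^l\mathcal K(\chi^2g)|_B$. By (9), these operators preserve positivity and are uniformly bounded from $L^2(B)$ to $L^\infty(B)$. Moreover $\sum_{l\ge1}\Lambda^{-l}P_l\phi=\phi$.

Let $\|X\|_2=1$ and $X^j=(\Lambda\mathcal T)^jX$. Then

$$X^j=D^jX+\sum_{i<j}D^{j-i}\mathcal GX^i. \tag{10}$$

The functions $g_j=e_1\cdot(X^j-D^jX)|_B$ therefore satisfy

$$|g_j|\le\sum_{i<j}P_{j-i}|g_i|+Cj\phi .$$

By induction, $|g_j|\le c_j\Lambda^j\phi$, where $c_0=0$ and $c_j=c_{j-1}+Cj\Lambda^{-j}$. The sequence $c_j$ is bounded. Hence $\|\mathcal GX^i\|_2\lesssim\Lambda^i$, and (10) gives $\|X^j\|_2\lesssim\Lambda^j$. ∎

The next lemma shows that the domain plays no role at small scales. Fields on $\mathcal O$ are extended by zero when viewed in $L^2(\mathbb R^3)$. Fix $R_0$ with $\{|x|\le4R_0\}\subset\mathcal O$.

**Lemma 4.** *Let $\mu\in L^2$ be supported in $\{|x|\le R_0\}$. Define $z\in V$ by $(z,\varphi)_V=-\int\mu M:\nabla\varphi$ for $\varphi\in V$. Then $\|z-\mathcal K\mu\|_{L^2(\mathbb R^3)}\lesssim\|\mu\|_1$.*

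*Proof.* Let $U=\mathcal K\mu\in H^1(\mathbb R^3)$, with pressure $P\in L^2$. For $|x|\ge2R_0$ we have $|U|+|\nabla U|+|P|\lesssim\|\mu\|_1|x|^{-2}$.

Take a cutoff $\xi$ equal to $1$ on $\{|x|\le2R_0\}$ and supported in $\{|x|<3R_0\}$. The function $\nabla\xi\cdot U$ has mean zero. Bogovskii's operator gives $v\in H_0^1(\{2R_0<|x|<3R_0\})$ with $\operatorname{div}v=\nabla\xi\cdot U$ and $\|v\|_{H^1}\lesssim\|\mu\|_1$.

Then $\tilde U=\xi U-v$ belongs to $V$. Since $\Gamma\in L^{6/5}_{\rm loc}$,

$$\|\tilde U\|_{6/5}+\|\tilde U-U\|_2\lesssim\|\mu\|_1 .$$

Testing the equation of $U$ with $\xi\varphi$, where $\varphi\in V$, we obtain

$$(\tilde U,\varphi)_V=\int\tilde U\cdot\varphi+\alpha_1\int\nabla\tilde U:\nabla\varphi=-\int\mu M:\nabla\varphi+O(\|\mu\|_1\|\varphi\|_{H^1}).$$

Thus $\|\tilde U-z\|_V\lesssim\|\mu\|_1$. ∎

## 4. The background flow and the force

For $n\ge2$ define

$$t_n=\frac1n,\qquad I_n=[t_n,t_{n-1}],\qquad\tau_n=|I_n|,\qquad r_n=2^{-n},\qquad\varepsilon_n=e^{-\sqrt n},$$

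$$N_n=\frac1{\varepsilon_n^2r_n},\qquad a_n=\frac{\varepsilon_n}{\tau_n},\qquad h_n=\frac{r_n^{\kappa-1}}{\varepsilon_n}.$$

Time increases as $n$ decreases. We will repeatedly use

$$r_n^c\lesssim_c\varepsilon_n,\qquad\varepsilon_n^c\lesssim_c\tau_n\quad(c>0),\qquad\sum_{l\ge n}h_l\lesssim h_n\lesssim r_n^{3/2}. \tag{11}$$

Let $\varrho(t)=2^{-1/t}$, so that $r_n\le\varrho\le2r_n$ on $I_n$. Let $B_n=r_nB$ and $\chi_n=\chi(\cdot/r_n)$.

Let $n_0$ be a large integer. No constant below depends on $n_0$. When working on $I_n$, we drop the index from $\tau,r,\varepsilon,N,a,h$.

Fix a smooth nondecreasing function $\vartheta$, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$. On $I_n$ put

$$\theta_1(t)=\vartheta\Big(\frac{2(t-t_n)}\tau\Big),\qquad\theta_2(t)=\vartheta\Big(\frac{2(t-t_n)}\tau-1\Big).$$

Thus $\dot\theta_1$ is supported in the first half of $I_n$ and $\dot\theta_2$ in the second. Each has integral one. For $n>n_0$ and $t\in I_n$ define

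$$\gamma=\varepsilon\chi_n\big(\dot\theta_1\cos Nx_1+\dot\theta_2\sin Nx_1\big),\qquad\bar u=N^{-2}(\partial_2\gamma,\,-\partial_1\gamma,\,0).$$

Set $\bar u=0$ for $t=0$ and for $t\ge t_{n_0}$. **The force $f$ is defined by inserting $\bar u$, with zero pressure, in (1).**

The field $\bar u$ is divergence free and vanishes near every time $t_n$. On $I_n$, both $\bar u$ and $f$ are supported in $B_n$, and

$$|\partial_t^k\nabla^j\bar u|\lesssim_{k,j}a\tau^{-k}N^{j-1},\qquad|\partial_t^k\nabla^jf|\lesssim_{k,j}N^{j+1}. \tag{12}$$

Consequently, for $2\le p<3$ and $2\le s<5/2$,

$$
\begin{aligned}
\|\partial_t^k\bar u\|_{W^{2,p}}+\|\partial_t^kf\|_p&\lesssim Nr^{3/p}=\varepsilon^{-2}r^{3/p-1},\\
\|\partial_t^k\bar u\|_{H^s}+\|\partial_t^kf\|_{H^{s-2}}&\lesssim N^{s-1}r^{3/2}\le\varepsilon^{-3}r^{5/2-s},\\
\|\partial_t^k\bar u\|_{C_b^1}&\lesssim a\tau^{-k}.
\end{aligned}
$$

All right sides tend to zero as $n\to\infty$. This proves parts 1 and 3 of Theorem A with $u^0=\bar u$. Smallness is obtained by increasing $n_0$.

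A derivative falling on $\chi_n$ rather than on the phase gains a factor $(Nr)^{-1}=\varepsilon^2$. With $\gamma^\perp=\varepsilon\chi_n(-\dot\theta_1\sin Nx_1+\dot\theta_2\cos Nx_1)$, we therefore have

$$\nabla\bar u=\gamma\,e_2\otimes e_1+O(a\varepsilon^2),\qquad\partial_l\nabla\bar u=\delta_{l1}N\gamma^\perp e_2\otimes e_1+O(aN\varepsilon^2). \tag{13}$$

## 5. The main estimate

For a time-dependent field $v$, put

$$X_n[v](y)=r_n^{3/2-\kappa}v(t_n,r_ny),\qquad\text{so that}\qquad\|X_n[v]\|_2=r_n^{-\kappa}\|v(t_n)\|_2 .$$

Choose divergence-free fields $\Phi^m\in C_c^\infty(\{|y|<m\})$ converging to $\Phi$ in $H^2$, and in $H^3$ if $\kappa=10$. For $|\lambda|\le1$ and $m>n_0$ define

$$w^m(x)=\lambda r_m^{\kappa-3/2}\Phi^m(x/r_m).$$

Then $w^m\in W$ and $\|w^m\|_{H^j}\lesssim r_m^{\kappa-j}$ for $j\le2$, and also for $j=3$ if $\kappa=10$.

We study the problem

$$\frac d{dt}(w,\varphi)_V+\frac\nu2\int Aw:A\varphi+\mathcal F(\bar u+\zeta+w;\varphi)-\mathcal F(\bar u;\varphi)=0\quad(\varphi\in V),\qquad w(t_m)=w^m. \tag{14}$$

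When $\zeta=0$, this says that $\bar u+w$ solves (4). The field $\zeta$ is needed only for Theorem C. We assume one of the following.

- **(I)** $\kappa=11/4$, $\beta>0$, and $\zeta$ is continuous in $W$ with $\|\zeta(t)\|_{H^2}\le\varrho(t)^{3/2}$.
- **(II)** $\kappa=10$, $\beta\ge0$, $\zeta=0$, and $\|\nabla w(t)\|_\infty\le1$.

**Proposition 5.** *Let $n_0$ be large enough, $m>n_0$, and $t_m<t^*\le t_{n_0}$. Let $w\in L^\infty(t_m,t^*;W)$ solve (14) under (I) or (II). Then on $[t_m,t^*]$*

$$\|w(t)\|_2\le C\varrho(t)^\kappa,\qquad\|w(t)\|_{H^1}\le C\varrho(t)^{3/2}.$$

*Whenever $t_m\le t_n\le t^*$, we also have*

$$\|X_n[w]-\lambda\Phi\|_2\le C_0\|\Phi^m-\Phi\|_2+C/n. \tag{15}$$

*The constant $C$ is independent of $m,\lambda,t^*,\zeta$ and $w$.*

*Proof.* Put

$$K=C_0(1+\|\mathcal G\|)\sup_m\|\Phi^m\|_2+2.$$

The function $w$ is Lipschitz with values in $V$. Let $t'\in(t_m,t^*]$ be maximal such that

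$$\|w(t)\|_2\le K\varrho(t)^\kappa\quad\text{on }[t_m,t']. \tag{16}$$

Implicit constants may depend on $K$. In Steps 1–4, we take $n_0<n\le m$ and $t\in I_n$ with $t\le t'$.

**Step 1: the energy estimate.** We claim that

$$\sup_{[t_m,t]}\|w\|_{H^1}^2+\int_{t_m}^t\|Aw\|_4^4\lesssim h_n^2. \tag{17}$$

Test (14) with $w$ and apply (7) with $b=\bar u+\zeta$. On $I_l$, where $l\ge n$, (12) and (16) give

$$\int|w||\nabla^2\bar u||Aw|\lesssim a_lN_lr_l^\kappa\|w\|_V=\frac{h_l}{\tau_l}\|w\|_V .$$

In case (I) there are two further terms. By Young's inequality,

$$C\int|w||\nabla^2\zeta||Aw|\le C\|w\|_6\|\zeta\|_{H^2}(\|Aw\|_2+\|Aw\|_4)\le\frac c2\|Aw\|_4^4+C'\|w\|_V^2+C'r_l^6 .$$

By (6) and the embedding $H^1\subset L^6$,

$$|\mathcal F(b;w)-\mathcal F(\bar u;w)|\lesssim\|\zeta\|_{H^2}(\|\bar u\|_{H^2}+\|\zeta\|_{H^2})\|w\|_V\lesssim a_lN_lr_l^3\|w\|_V .$$

Since $\kappa<3$ in case (I), in both cases we obtain

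$$\frac d{dt}\|w\|_V^2+c\|Aw\|_4^4\lesssim\|w\|_V^2+\frac{h_l}{\tau_l}\|w\|_V+h_l^2\quad\text{on }I_l .$$

Let $Y=\sup_{[t_m,t]}\|w\|_V$. After integration, (11) bounds the left side of (17) by $C(h_n^2+h_nY+t_{n_0}Y^2)$. For large $n_0$ this proves (17).

**Step 2: the nonlinear remainder.** Write

$$\mathcal F(\bar u+\zeta+w;\varphi)-\mathcal F(\bar u;\varphi)=\mathcal L(\varphi)+\mathcal R(\varphi),\qquad\mathcal L(\varphi)=Q(\bar u,w;\varphi)+Q(w,\bar u;\varphi).$$

Let $y=\bar u+w$. We use the last two bounds in (6) and the pointwise inequality

$$\big||S+S'|^2(S+S')-|S|^2S\big|\lesssim|S|^2|S'|+|S'|^3.$$

For $\varphi\in W$ they give

$$|\mathcal R(\varphi)|\lesssim\int|\nabla\bar u|^2|\nabla w||\nabla\varphi|+R\,\|\varphi\|_{H^2}, \tag{18}$$

where

$$R=\|w\|_{H^1}(\|w\|_{H^1}+\|Aw\|_3)+\|Aw\|_3\|Aw\|_4^2+\|\zeta\|_{H^2}\big(\|y\|_{H^1}+\|Ay\|_3^2+\|\zeta\|_{H^2}\big).$$

We have $\|Aw\|_3\le\|Aw\|_2^{1/3}\|Aw\|_4^{2/3}$. By (17) and Hölder's inequality, $\int_{t_m}^t\|Aw\|_4^q\lesssim h^{q/2}$ for $0\le q\le4$. The terms of $R$ without $\zeta$ therefore have time integral $O(h^{5/3})$.

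On $[t_m,t]$ we also have $\|y\|_{H^1}\lesssim r^{3/2}$ and $\|A\bar u\|_3\lesssim r$, while $\int_{t_m}^t\|Aw\|_3^2\lesssim h^{4/3}$. The terms with $\zeta$, present only in case (I), thus have time integral $O(r^3)$.

Now $\frac53(\kappa-1)>\kappa$ because $\kappa>5/2$, and $3>\kappa$ in case (I). By (11),

$$\int_{t_m}^tR\lesssim\varepsilon\tau r^\kappa. \tag{19}$$

**Step 3: the residual oscillation.** Let $g\in H^1$ be real, supported in $\operatorname{supp}\chi_n$, with $\|\nabla g\|_2\lesssim1$. Poincaré's inequality gives $\|g\|_2\lesssim r$. For $j=2,3$ set

$$J_j(t;g)=\varepsilon\int g\,e^{iNx_1}\,\partial_1w_j(t)\,dx .$$

We claim that

$$J_j(t;g)=\frac{\delta_{j2}}{2r}\int_{t_n}^t(i\dot\theta_1-\dot\theta_2)\Big(\int\chi_ng\,w_1\,dx\Big)ds+O(\tau r^\kappa). \tag{20}$$

Let $\tilde g$ be the mollification of $g$ at scale $1/N=\varepsilon^2r$. For large $n_0$ it is supported in $B_n$. It satisfies $\|\tilde g-g\|_2\lesssim N^{-1}$ and $\|\nabla^k\tilde g\|_2\lesssim N^{k-1}$ for $k\ge1$. Define

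$$G=-\varepsilon N^{-2}\tilde ge^{iNx_1},\qquad\psi=\partial_1G\,e_j-\partial_jG\,e_1 .$$

The field $\psi$ is smooth, divergence free and supported in $B_n$. We use it as a test function, extending all forms complex linearly. We have

$$\nabla\psi=\varepsilon ge^{iNx_1}e_j\otimes e_1+O_{L^2}(\varepsilon^3r),\qquad\|\nabla^k\psi\|_2\lesssim\varepsilon rN^{k-1}\quad(k=0,1,2). \tag{21}$$

In particular $\|\psi\|_{H^2}\lesssim1/\varepsilon$. Since $\varepsilon rh=r^\kappa$, (17) gives

$$(w,\psi)_V=\int w\cdot\psi+\alpha_1\int\nabla w:\nabla\psi=\alpha_1J_j+O(\varepsilon^2r^\kappa).$$

Integrate (14) with $\varphi=\psi$ over the whole interval $[t_m,t]$. Three contributions are immediately small.

- The initial term is $O(r_m^{\kappa-1}\varepsilon r)=O(\varepsilon r^\kappa)$.
- The viscous term is $O(\varepsilon r\sum_{l\ge n}\tau_lh_l)=O(\tau r^\kappa)$, by (17) on each $I_l$.
- The term $R\|\psi\|_{H^2}$ in (18) contributes $O(\tau r^\kappa)$, by (19).

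There remain $\mathcal L(\psi)$ and the first term in (18). Both vanish before time $t_n$, because $\bar u$ is then supported in balls disjoint from $B_n$.

On $I_n$, integrate by parts in the term containing $\bar u\cdot\nabla Aw$. Then every remaining term, except the one containing $w\cdot\nabla A\bar u$, is bounded by

$$Ca\|w\|_{H^1}\big(\|\psi\|_{H^1}+N^{-1}\|\nabla^2\psi\|_2\big)\lesssim ar^\kappa .$$

By (13), (16) and (21), the exceptional term equals

$$\alpha_1\int(w\cdot\nabla A\bar u):\nabla\psi=\alpha_1\delta_{j2}\,\varepsilon N\int w_1\,g\,\gamma^\perp e^{iNx_1}+O(a\varepsilon r^\kappa).$$

Since $\varepsilon^2N=1/r$,

$$\varepsilon N\gamma^\perp e^{iNx_1}=\frac{\chi_n}{2r}\Big[(\dot\theta_2-i\dot\theta_1)+(\dot\theta_2+i\dot\theta_1)e^{2iNx_1}\Big].$$

One integration by parts in $x_1$ bounds the contribution of $e^{2iNx_1}$ by

$$\frac C{\tau rN}\big(\|w\|_2+r\|\nabla w\|_2\big)\lesssim ar^\kappa .$$

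As $a\lesssim1$ and $|I_n|=\tau$, this proves (20).

**Step 4: the flow generated by the second wave.** Let $\varphi\in W$ with $\|\varphi\|_{H^2}\le1$. The Hölder and Sobolev inequalities give $\|\nabla\varphi\|_{L^2(B_n)}\lesssim r$.

The boundary conditions give $\frac12\int Aw:A\varphi=-\int w\cdot\Delta\varphi=O(r^\kappa)$. The first term in (18) is $O(a^2hr)=O(\varepsilon\tau^{-2}r^\kappa)=O(r^\kappa)$.

In the four transport terms of $\mathcal L(\varphi)$, move the transport derivative onto the test function. They are then bounded by

$$C\big(a\|w\|_2+aN^{-1}\|w\|_{H^1}\big)\lesssim r^\kappa .$$

The rest of $\mathcal L(\varphi)$ is $\int\Sigma:\nabla\varphi$, where $\Sigma$ is the symmetric matrix

$$\Sigma=\alpha_1\big((\nabla\bar u)^TAw+Aw\,\nabla\bar u+(\nabla w)^TA\bar u+A\bar u\,\nabla w\big)+\alpha_2(A\bar u\,Aw+Aw\,A\bar u).$$

By (13), replacing $\nabla\bar u$ by $\gamma\,e_2\otimes e_1$ costs $O(a\varepsilon^2hr)=O(r^\kappa)$.

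For $l=2,3$ we have $|\partial_l\gamma|\lesssim a/r$. Integration by parts in $x_l$ shows that every term containing $\partial_lw$ is $O(a\|w\|_2)$. The same holds for the terms containing $\partial_1w_1=-\partial_2w_2-\partial_3w_3$. We may therefore replace $\nabla w$ by $(\partial_1w_2\,e_2+\partial_1w_3\,e_3)\otimes e_1$.

After these two replacements, multiplying the matrices turns $\Sigma$ into

$$\gamma\,(2\,\partial_1w_2\,M+\partial_1w_3\,M'),\qquad M'=\alpha_2(e_2\otimes e_3+e_3\otimes e_2).$$

The functions $g=\chi_nM:\nabla\varphi$ and $g'=\chi_nM':\nabla\varphi$ are admissible in Step 3. We have shown that

$$\mathcal L(\varphi)=(\dot\theta_1\operatorname{Re}+\dot\theta_2\operatorname{Im})\big(2J_2(t;g)+J_3(t;g')\big)+O(r^\kappa).$$

By (20), $J_3=O(\tau r^\kappa)$ throughout $I_n$, and $\operatorname{Re}J_2=O(\tau r^\kappa)$ on the support of $\dot\theta_1$. Integrating (14) from $t_n$ and using (19), we find

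$$(w(t)-w(t_n),\varphi)_V=-2\int_{t_n}^t\dot\theta_2\operatorname{Im}J_2(s;g)\,ds+O(\tau r^\kappa). \tag{22}$$

On the first half of $I_n$ the integral vanishes. There (5) gives $\|w(t)-w(t_n)\|_2\lesssim\tau r^\kappa$. Insert this in (20) and use $\|g\|_2\lesssim r$. On the second half of $I_n$ we get

$$\operatorname{Im}J_2(s;g)=\frac1{2r}\int\chi_ng\,w_1(t_n)+O(\tau r^\kappa).$$

With $\mu_n=r^{-1}\chi_n^2w_1(t_n)$, equation (22) becomes

$$(w(t)-w(t_n),\varphi)_V=-\theta_2(t)\int\mu_nM:\nabla\varphi+O(\tau r^\kappa).$$

We have $\|\mu_n\|_1\lesssim r^{1/2}r^\kappa\lesssim\tau r^\kappa$. Lemma 4 and (5) now give

$$\|w(t)-w(t_n)-\theta_2(t)\mathcal K\mu_n\|_{L^2(\mathbb R^3)}\lesssim\tau r^\kappa. \tag{23}$$

**Step 5: iteration.** Write $X_n=X_n[w]$. Since $\Gamma$ is homogeneous of degree $-2$,

$$r^{3/2-\kappa}(\mathcal K\mu_n)(r\,\cdot)=\mathcal GX_n.$$

If $t_{n-1}\le t'$, then (23) at $t=t_{n-1}$ reads

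$$X_{n-1}=\mathcal TX_n+O_{L^2}(\tau_n).$$

We have $X_m=\lambda\Phi^m$ and $\sum_{l>n}\tau_l=1/n$. Lemma 3 therefore gives (15) for $t_m\le t_n\le t'$. It also gives $\|X_n\|_2\le C_0\|\Phi^m\|_2+C/n$.

Applying (23) once more, for $t\in I_n$ with $t\le t'$, we obtain

$$\|w(t)\|_2\le(K-2+C/n)\,r_n^\kappa\le(K-1)\varrho(t)^\kappa,$$

provided $n_0$ is large. This improves (16), so $t'=t^*$. The $H^1$ bound follows from (17) and (11). ∎

## 6. Proofs of Theorems A and B

### Proof of Theorem A

Take $\kappa=11/4$ and fix $\lambda\ne0$. Let $u^m$ be the $H^2$ solution on $[t_m,\infty)$ with force $f$ and datum $w^m$ given by the existence theorem. Extend it by $w^m$ on $[0,t_m]$. For every $T$, the sequence $u^m$ is bounded in $L^\infty(0,T;W)$ and uniformly Lipschitz with values in $V$.

By Arzelà–Ascoli and a diagonal argument, a subsequence converges to a field $u^\lambda$ in $C([0,T];H^1(\mathcal O\cap\{|x|<R\}))$ for all $T$ and $R$. For each time, it also converges weakly in $H^2$. By interpolation, $u^m$ converges uniformly on bounded sets, and $\nabla u^m$ converges there in $L^q$ for $q<6$.

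The nonlinear stresses and the inertial term are bounded in $L^2$. The convergences just listed identify their weak limits. Thus $u^\lambda$ is a global $H^2$ solution. Since $w^m\to0$ in $H^2$, we have $u^\lambda(0)=0$.

Apply Proposition 5 to $w=u^m-\bar u$ with $\zeta=0$. As $\bar u(t_n)=0$, letting $m\to\infty$ in (15) gives $\|X_n[u^\lambda]-\lambda\Phi\|_{L^2(B)}\le C/n$. Hence

$$\lim_{n\to\infty}X_n[u^\lambda]=\lambda\Phi\quad\text{in }L^2(B). \tag{24}$$

This also holds for $u^0=\bar u$. Since $\Phi\ne0$ on $B$, the restriction of $u^\lambda$ to any interval $[0,\delta]$ determines $\lambda$. ∎

### Proof of Theorem B

Take $\kappa=10$. Let $\|v\|_{(k)}^2=\sum_{|\iota|\le k-1}\|\partial^\iota v\|_V^2$, which is equivalent to $\|v\|_{H^k}^2$.

Apply $\partial^\iota$ to (1) and test with $\partial^\iota u$. The only term containing $k+1$ derivatives is $\int(u\cdot\nabla\partial^\iota A):\partial^\iota A$, and it vanishes. The Moser product inequalities give

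$$\frac d{dt}\|u\|_{(k)}^2\le C_k(1+\|u\|_{W^{1,\infty}}^2)\|u\|_{(k)}^2+C_k\|f\|_{H^{k-1}}^2 .$$

The datum $w^m$ is smooth, and so is $f$ for $t\ge t_m$. The standard Friedrichs approximation therefore gives a smooth solution $u^m$ starting from $w^m$ at time $t_m$. It continues as long as its $W^{1,\infty}$ norm stays bounded.

Let $w=u^m-\bar u$. Choose $c_*\le1$ so that $\|w\|_{H^3}\le c_*$ implies $\|\nabla w\|_\infty\le1$. Consider the maximal interval $[t_m,t^*]\subset[t_m,t_{n_0}]$ on which $\|w\|_{H^3}\le c_*$. On this interval Proposition 5 applies in case (II).

Perform the same energy estimate on (14) with $k=3$. The term containing $u^m\cdot\nabla\partial^\iota Aw$ again vanishes. Each other term contains a factor $w$, carrying at most three derivatives. A third derivative of $w$ is multiplied only by bounded factors, since these carry at most one derivative.

Terms without $\bar u$ are $O(\|w\|_{H^3})$ in $L^2$, because $H^2$ is an algebra and $\|w\|_{H^3}\le1$. By (12), the remaining terms on $I_n$ are $O(\|w\|_{H^3}+N^3\|w\|_{H^2})$ in $L^2$. The largest power of $N$ comes from $\partial^\iota(w\cdot\nabla A\bar u)$. Hence

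$$\frac d{dt}\|w\|_{(3)}^2\lesssim\|w\|_{(3)}^2+\big(N^3\|w\|_{H^2}\big)^2 .$$

By interpolation and Proposition 5,

$$N^3\|w\|_{H^2}\lesssim N^3\|w\|_2^{1/3}\lesssim\varepsilon^{-6}r^{1/3}\lesssim\varrho(t)^{1/4}.$$

Since $\|w^m\|_{H^3}\lesssim r_m^7$, Gronwall's lemma gives $\|w(t)\|_{H^3}\le C\varrho(t)^{1/4}$. For large $n_0$ this is less than $c_*/2$. Thus $t^*=t_{n_0}=:T$.

Pass to the limit as in Theorem A. We obtain solutions $u^\lambda$ satisfying (24), with $u^\lambda-\bar u$ bounded in $H^3$ and Lipschitz in $H^1$. By interpolation, $u^\lambda-\bar u$ is continuous in $H^{11/4}$, which embeds in $C_b^1\cap W^{2,3}$. The regularity of $\bar u$ established in Section 4 completes the proof. ∎

## 7. Proof of Theorem C

A martingale solution consists of a filtered probability space, a Wiener process $\mathcal B$, and an adapted process $u$ with paths in $C([0,T];V)\cap L^\infty(0,T;W)$. It satisfies the integrated form of (4), with the additional term $\int_0^t(\sigma(s,u),\varphi)_{L^2}\,d\mathcal B$ on the right. We take $\kappa=11/4$.

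**Step 1: existence and compactness.** We first recall the $H^2$ estimate of [5], in periodic form. Let $u$ be smooth, $A=Au$ and $v_k=\partial_ku$. Then

$$\mathcal F(u;u-\Delta u)=\mathcal F(u;u)+\sum_k\Big(Q(u,v_k;v_k)+Q(v_k,u;v_k)+\frac\beta2\int\partial_k(|A|^2A):\partial_kA\Big).$$

The terms containing $\beta$ sum to at least $\frac\beta2\int(|A|^4+|A|^2|\nabla A|^2)$. For the others we use (8) and the identities

$$(v_k\cdot\nabla u)\cdot v_k=\tfrac12v_k^TA\,v_k,\qquad\sum_{k,l}\partial_ku_l\,\partial_lA:\partial_kA=\tfrac12\sum_{k,l}A_{kl}\,\partial_lA:\partial_kA .$$

These terms are then bounded by $C\int(|A|^3+|A||\nabla u|^2+|A||\nabla A||\nabla^2u|)$. On the torus $\|\nabla u\|_2\lesssim\|A\|_4$, so $\int|A||\nabla u|^2\lesssim\|A\|_4^2\|u\|_{H^2}$. Young's inequality gives

$$\mathcal F(u;u-\Delta u)\ge-C\|u\|_{H^2}^2 .$$

Also $\|\mathcal S\sigma(t,u)\|_{H^2}\lesssim\|u\|_V$ by (3). Apply Itô's formula to $\|u\|_{(2)}^2$ for the Fourier–Galerkin approximations. The Burkholder–Davis–Gundy and Gronwall inequalities give

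$$\mathbb E\sup_{t\le T}\|u\|_{H^2}^2\le C_T\Big(\|u_0\|_{H^2}^2+\int_0^T\|f\|_2^2\Big). \tag{25}$$

The usual compactness argument [13] now applies. Up to the time at which the $H^2$ norm exceeds a fixed level, the drift and the diffusion coefficient are bounded in $V$. Kolmogorov's criterion and (25) thus bound the norms in $C^{1/4}([0,T];V)\cap L^\infty(0,T;W)$ in probability. So the laws are tight in $C([0,T];V)$.

Apply Skorokhod's theorem to the triples $(u,\mathcal B,\sup_t\|u\|_{H^2})$. The drift converges as in Section 6. The stochastic integrals converge by (3) and [12, Lemma 2.1]. The limit is a martingale solution satisfying (25).

In particular, there are martingale solutions $u^m$ on $[t_m,T]$ with datum $w^m$, satisfying (25) uniformly in $m$. Extend them by $w^m$ on $[0,t_m]$. By the same compactness argument, a subsequence converges in law in $C([0,T];V)$ to a martingale solution $u^\lambda$ with $u^\lambda(0)=0$.

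**Step 2: the noise is small with high probability.** Fix $n_1\ge n_0$ with $t_{n_1}\le T$, and let $m>n_1$. Let $\zeta$ solve

$$d\zeta=-\frac\nu{\alpha_1}(I-\mathcal S)\zeta\,dt+\mathcal S\sigma(t,u^m)\,d\mathcal B,\qquad\zeta(t_m)=0 .$$

This is a linear equation with bounded drift operator in the Hilbert space $W$, so $\zeta$ has continuous paths in $W$. We have $((I-\mathcal S)\zeta,\varphi)_V=\frac{\alpha_1}2\int A\zeta:A\varphi$. Therefore $w=u^m-\bar u-\zeta$ solves (14) almost surely.

Define the stopping time

$$\mathfrak t=t_{n_1}\wedge\inf\{t\ge t_m:\|\zeta(t)\|_{H^2}\ge\varrho(t)^{3/2}\}.$$

Proposition 5 applies pathwise on $[t_m,\mathfrak t]$. Together with (12), it gives $\|u^m(t)\|_V\le C\varrho(t)^{3/2}$ there, with a deterministic constant. By (3), Doob's inequality and Gronwall's lemma, for $n_1<n\le m$,

$$\mathbb E\sup_{t_m\le t\le\mathfrak t\wedge t_{n-1}}\|\zeta(t)\|_{H^2}^2\lesssim\int_0^{t_{n-1}}\varrho^3\lesssim\tau_nr_n^3 .$$

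If $\mathfrak t<t_{n_1}$ and $\mathfrak t\in I_n$, this supremum is at least $r_n^3$. Chebyshev's inequality gives

$$\mathbb P(\mathfrak t<t_{n_1})\le C\sum_{n>n_1}\tau_n=C/n_1 .$$

**Step 3: the laws are mutually singular.** On the event $\{\mathfrak t=t_{n_1}\}$, the embedding $H^2\subset L^\infty$ gives

$$\|X_n[\zeta]\|_{L^2(B)}\lesssim r_n^{3-\kappa}=r_n^{1/4}\qquad(n_1\le n\le m).$$

Combine this with (15). With probability at least $1-C/n_1$,

$$\|X_n[u^m]-\lambda\Phi\|_{L^2(B)}\le C_0\|\Phi^m-\Phi\|_2+C/n\qquad(n_1\le n\le m).$$

For $\delta>0$ and $n_2>n_1$, the conditions

$$\|X_n[u]-\lambda\Phi\|_{L^2(B)}\le\delta+C/n\qquad(n_1\le n\le n_2)$$

define a closed subset of $C([0,T];V)$. By the portmanteau theorem, $u^\lambda$ lies in this set with probability at least $1-C/n_1$. Let $\delta\to0$, then $n_2\to\infty$, and finally $n_1\to\infty$. We conclude that (24) holds almost surely.

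For different $\lambda$, the sets of paths satisfying (24) are disjoint Borel sets. The laws of the $u^\lambda$ are therefore mutually singular. Pathwise uniqueness would imply uniqueness in law by the Yamada–Watanabe theorem [16], so it fails as well. ∎

**Remark.** Steps 2 and 3 do not use periodicity. Theorem C therefore also holds with Navier conditions whenever martingale solutions exist with a second moment bound in $L^\infty_tH^2$ that is uniform for bounded data. The existence theory in that setting is the subject of [2].
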